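\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\divisor}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Comparing tropical and classical descendant invariants]
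{A direct comparison of tropical and classical descendant invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N35, 14T90}

\begin{abstract}
We give a short proof of the theorem of Markwig and Rau that the rational
tropical and classical descendant Gromov-Witten invariants of the plane agree
when Psi-classes occur only at point conditions. We write both numbers as
intersection products on one space and check that the two kinds of Psi-classes
agree where the incidence conditions hold. The proof needs no recursion, no
conditions in general position and no logarithmic stable maps.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

Each marked point $x_i$ of a stable map to $\PP^2$ has an image and a cotangent
line. The image defines the evaluation map $\ev_i$ on $\Mbar_{0,n}(\PP^2,d)$,
and the cotangent line defines the Psi-class $\psi_i$. Integrating products of
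Psi-classes and of classes pulled back from $\PP^2$ gives the rational
descendant Gromov-Witten invariants of the plane. Markwig and Rau defined
tropical versions of these numbers by intersecting piecewise linear functions on
a fan of tropical curves. Their main theorem says that the tropical and the
classical number are equal if every marked point that carries a Psi-class is
required to map to a point (\cite{MR09}).

Our goal is a direct proof of this theorem. If we label the $3d$ points in which
a rational curve of degree $d$ meets the coordinate triangle, we obtain a cover
of degree $(d!)^3$ of an open part of $\Mbar_{0,n}(\PP^2,d)$. This cover is
$M_{0,n+3d}\times(\CC^*)^2$. The formula that defines tropical intersection
products is the rule for intersecting boundary divisors on a blow-up of
$\Mbar_{0,n+3d}\times\PP^2$. So the tropical number is a classical one, but with
Psi-classes taken from $\Mbar_{0,n+3d}$. A formula for the map in terms of
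cross-ratios shows that the two cotangent lines at $x_i$ can differ only if $x_i$
maps to the triangle, and a point condition excludes this.

Two routes to the theorem are known. The original one shows that both kinds of
numbers satisfy the same recursion and have the same initial values. It requires
a study of tropical curves through general conditions, of their deformations and
of their weights, and it leads to tropical string, divisor and WDVV equations.
Rau streamlined and extended this method in \cite{Rau16}. The second route goes
through logarithmic Gromov-Witten theory. A.~Gross identified the tropical
numbers with logarithmic invariants (\cite{Gr18}), using an intersection theory
on cone complexes and Ranganathan's description of the space of logarithmic
stable maps as a toroidal modification of $\Mbar_{0,n+3d}\times\PP^2$
(\cite{Ran17}). Mandel and Ruddat obtained such a correspondence by degeneration,
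and they related the logarithmic invariants to the ordinary ones (\cite{MaRu20}).

The second route gives much more general results, and it is the closest to ours.
Our point is that for the theorem at hand one never has to construct or identify
a moduli space of logarithmic maps. Any sufficiently fine blow-up will do, and
the comparison with ordinary stable maps takes a few lines on the closure of a
graph. Several of the steps have known sources. Labelling the intersections with
the triangle is the rigidification used in \cite{FP97}. The subdivision in lemma
\ref{lem-model} goes back to De Concini and Procesi (\cite{DP85}, see also
\cite{DG18}). Lemma \ref{lem-degree} and its use for Psi-classes are due to Katz
(\cite{Ka12}, building on \cite{FS97}), and to A.~Gross in the toroidal setting.
Lemma \ref{lem-psi} (a) is the analogue of \cite[proposition 3.4]{MaRu20}, and
lemma \ref{lem-psi} (b) is the argument behind the classical divisor equation. We
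prove all of these lemmas here. We use no correspondence theorem and no general
result on tropicalization, and we take only definitions from \cite{MR09}.

In section \ref{invariants} we recall the two kinds of invariants and list the
standard facts that we quote. In section \ref{compactification} we construct the
blow-up, and in section \ref{products} we compute the tropical invariants on it.
Section \ref{tails} compares the Psi-classes. In section \ref{comparison} we
deduce the equality of the invariants (theorem \ref{thm-main}).

\section{Recalling the invariants} \label{invariants}

We begin with the discrete data, which stay fixed throughout.

\begin{notation} \label{not-data}
Let $d\geq1$, and let $A=\{1,\ldots,l+m+n\}$ be the disjoint union of sets $L$,
$M$, $N$ of sizes $l,m,n\geq0$. The markings in $L$ are free, those in $M$ carry
a line condition, and each $k\in N$ carries a point condition and $r_k\geq0$
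Psi-classes. We assume
\begin{equation} \label{eq-dimension}
  l+m+n+3d-1=m+2n+\sum_{k\in N}r_k,
\end{equation}
which forces $n\geq1$. Let $S$ be the union of $A$ and $3d$ further labels
$(c,q)$ with $c\in\{0,1,2\}$ and $1\leq q\leq d$. We put $s=|S|$.
\end{notation}

Let $\calM_{0,S}$ be the space of metric trees with ends labelled by $S$
(\cite{GKM09}). The distances $\dist(a,b)$ between the ends, measured along
bounded edges, embed it as a fan in the quotient of $\RR^{\binom{s}{2}}$ by all
vectors of the form $(t_a+t_b)_{\{a,b\}}$. The linear forms on this quotient are
the sums
\begin{equation} \label{eq-linear}
  \tfrac12\sum_{\{a,b\}}\nu_{ab}\dist(a,b)
  \qquad\text{with}\qquad
  \sum_{b\neq a}\nu_{ab}=0\quad\text{for all }a\in S.
\end{equation}
The cones correspond to combinatorial types of trees. They are unimodular, with
the edge lengths as lattice coordinates, and all facets have weight $1$. The
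primitive vectors of the rays are the trees $v_{I|J}$ with one bounded edge, of
length $1$, that splits $S$ into two sets $I$ and $J$ of size at least $2$.

The space of labelled plane tropical curves of degree $d$ is
$\calM=\calM_{0,S}\times\RR^2$. The ends in $A$ are contracted, the ends $(0,q)$,
$(1,q)$, $(2,q)$ have directions $e_1+e_2$, $-e_1$, $-e_2$, and the factor
$\RR^2$ records the position of the end $1$. The position of the end $i\in A$ is
a $\mathbb Z$-linear map $\ev_i^{\trop}:\calM\to\RR^2$. The tropical Psi-class at
$k$ is given by the function $f_k$ on $\calM_{0,S}$ that is linear on each cone
and satisfies
\[
  f_k(v_{I|J})=\frac{|J|\,(|J|-1)}{(s-1)(s-2)}\qquad\text{for }k\in I
\]
(\cite{KM09}, \cite{MR09}). We regard $f_k$ as a function on $\calM$.

Let $\varphi$ be a function that is affine with rational slopes on the cells of a
tropical cycle $F$ with weights $\omega$. The product $\varphi\cdot F$ of
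\cite{AR10} gives a cell $\tau$ of codimension one the weight
\begin{equation} \label{eq-weight}
  \sum_{\sigma>\tau}\omega(\sigma)\,\varphi_\sigma(v_{\sigma/\tau})
  -\varphi_\tau\Big(\sum_{\sigma>\tau}\omega(\sigma)\,v_{\sigma/\tau}\Big).
\end{equation}
Here $\sigma$ runs through the facets containing $\tau$, the $v_{\sigma/\tau}$
are primitive normal vectors, and $\varphi_\sigma$, $\varphi_\tau$ denote linear
parts. Such products are multilinear, commutative and compatible with
refinements, and they vanish if one function is linear. A bounded function on a
one-dimensional cycle gives a product of degree $0$
(\cite[3.6, 3.7 and 8.3]{AR10}).

Write $\xi_1,\xi_2$ for the coordinates on $\RR^2$ and put $\xi_0=0$. For
$B\subset\{0,1,2\}$ with $|B|\geq2$ let $g_B=\max_{c\in B}\xi_c$, and let
$g=g_{\{0,1,2\}}$. A \emph{tropical line} is the divisor of a translate of one of
the four functions $g_B$. By \eqref{eq-weight}, the product $g\cdot g\cdot\RR^2$
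is the origin with weight $1$. So every point is cut out by a translate of $g$,
used twice.

\begin{definition}[\cite{MR09}]
Choose tropical lines $G_j$ for $j\in M$ and points $P_k\in\RR^2$ for $k\in N$.
The \emph{tropical descendant invariant} is
\[
  \Big\langle\tau_0(0)^l\tau_0(1)^m\prod_{k\in N}\tau_{r_k}(2)\Big\rangle_d^{\trop}
  =\frac1{(d!)^3}\deg\Big(\prod_{j\in M}(\ev_j^{\trop})^*G_j
   \prod_{k\in N}(\ev_k^{\trop})^*P_k\cdot f_k^{r_k}\cdot\calM\Big).
\]
Lines and points are pulled back by pulling back functions that cut them out, and
powers denote repeated intersection.
\end{definition}

\begin{remark} \label{rem-origin}
It does not matter which functions cut out the conditions. Indeed, each
$\ev_i^{\trop}$ is the second projection of a decomposition
$\calM\cong\calM_{0,S}\times\RR^2$, so the pull-back of $G_j$ or $P_k$ is its
product with $\calM_{0,S}$ (\cite[9.6]{AR10}). Moreover, a translate of $g_B$
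differs from $g_B$ by a bounded function. Hence we can remove the translations,
one factor at a time, without changing the degree. If $G_j$ is of type $B_j$,
then $(d!)^3$ times the tropical invariant is therefore equal to
\begin{equation} \label{eq-trop}
  \deg\Big(\prod_{j\in M}(g_{B_j}\circ\ev_j^{\trop})
  \prod_{k\in N}(g\circ\ev_k^{\trop})^2\cdot f_k^{r_k}\cdot\calM\Big).
\end{equation}
\end{remark}

On the classical side we work over $\CC$ and use Chow groups with rational
coefficients (\cite{Fu98}, \cite{Vi89}). We denote by $\LL_k$ the cotangent line
bundle at the marking $k$, by $\psi_k$ its first Chern class, and by $H$ the
hyperplane class of a projective space. We quote three standard facts.

\begin{enumerate}
\item[(F1)] The variety $\Mbar_{0,S}$ is smooth and projective. Its boundary is a
  simple normal crossing divisor with components $D_{I|J}$. A set of components
  meets if and only if the corresponding $v_{I|J}$ generate a cone of
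  $\calM_{0,S}$, and then the intersection is irreducible (\cite{Kn83},
  \cite{Ke92}). For distinct $k,a,b\in S$, the class $\psi_k$ is the sum of all
  $D_{I|J}$ with $k\in I$ and $a,b\in J$ (\cite{Wi91}, \cite[section 1.5]{Ko01}).
\item[(F2)] The space $\Mbar_{0,A}(\PP^2,d)$ is a smooth, proper and irreducible
  Deligne-Mumford stack of dimension $3d-1+|A|$, in which the maps with smooth
  domain are dense. Forgetting markings, or forgetting the map if $|A|\geq3$,
  and then stabilizing defines a morphism (\cite{FP97}, \cite{BM96}). The
  \emph{classical descendant invariants} are
  \[
    \Big\langle\prod_{i\in A}\tau_{a_i}(c_i)\Big\rangle_d^{\alg}
    =\int_{\Mbar_{0,A}(\PP^2,d)}\ \prod_{i\in A}\psi_i^{a_i}\ev_i^*H^{c_i}.
  \]
\item[(F3)] If $c_i=2$ whenever $a_i>0$, then an additional factor $\tau_0(1)$
  multiplies such an invariant by $d$. This is the divisor equation
  (\cite[section 10.1]{CK99}), whose correction terms vanish as $H^3=0$.
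\end{enumerate}

\section{Choosing a compactification} \label{compactification}

In this section we introduce the algebraic counterpart of $\calM$ and compactify
it so that its boundary is described by a fine fan structure on $\calM$.

\begin{construction} \label{cons-Y}
Let $(w_0:w_1:w_2)$ be coordinates on $\PP^2$. Let $\Delta=\{w_0w_1w_2=0\}$ be
the coordinate triangle, and let $T=\PP^2\setminus\Delta$ be the torus, with
coordinates $t_c=w_c/w_0$. Put
\[
  Y=M_{0,S}\times T.
\]
We denote the marked points by $p_a$ for $a\in S$, and also by $x_i$ for $i\in A$
and $y_{cq}$ for the labels $(c,q)$. A point of $Y$ determines a unique map
$\mu:\PP^1\to\PP^2$ of degree $d$ such that $w_c\circ\mu$ vanishes at
$y_{c1},\ldots,y_{cd}$ and $\mu(x_1)$ is the given point of $T$. Comparing zeros,
poles and the value at $z=x_k$, we find for every $k\in A$ and $c=1,2$ that
\begin{equation} \label{eq-map}
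  t_c(\mu(z))=t_c(\mu(x_k))\cdot\prod_{q=1}^d
  \frac{(z-y_{cq})(x_k-y_{0q})}{(z-y_{0q})(x_k-y_{cq})}.
\end{equation}
A \emph{monomial} is a function on $Y$ of the form
$u=\pm\,t_1^{\alpha_1}t_2^{\alpha_2}\prod_{\{a,b\}}(p_a-p_b)^{\nu_{ab}}$, where
the exponents are integers and the $\nu_{ab}$ are as in \eqref{eq-linear}. This
condition makes $u$ independent of the coordinate on $\PP^1$. We put
\[
  \trop(u)=\alpha_1\xi_1+\alpha_2\xi_2+\tfrac12\sum_{\{a,b\}}\nu_{ab}\dist(a,b).
\]
Every rational linear form on $\calM$ is a rational multiple of some $\trop(u)$.
\end{construction}

\begin{lemma} \label{lem-ev}
For $i\in A$ and $c\in\{0,1,2\}$ the function $u_{ic}=t_c(\mu(x_i))$ is a
monomial, and $\trop(u_{ic})$ is equal to
$\lambda_{ic}:=\xi_c\circ\ev_i^{\trop}$.
\end{lemma}

\begin{proof}
This is clear if $c=0$ or $i=1$. Otherwise \eqref{eq-map} with $k=1$ and $z=x_i$
expresses $u_{ic}$ as a monomial. Both linear forms restrict to $\xi_c$ on the
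factor $\RR^2$, so it remains to compare them on $v_{I|J}$, where we may assume
$1\in J$. If $i\in J$, both vanish. If $i\in I$, then $\dist(i,a)-\dist(1,a)$ is
$-1$ for $a\in I$ and $1$ for $a\in J$. Hence
\[
  \trop(u_{ic})(v_{I|J})=\#\{q:(0,q)\in I\}-\#\{q:(c,q)\in I\}.
\]
This is the $c$-th coordinate of the sum of the directions of the ends in $I$. By
the balancing condition, that sum is the vector from the end $1$ to the end $i$.
\end{proof}

\begin{definition} \label{def-model}
A \emph{model} consists of a smooth projective compactification $X$ of $Y$ with
simple normal crossing boundary, a unimodular fan structure $\Sigma$ on $\calM$,
and a bijection $v\mapsto D_v$ from the primitive vectors of the rays of $\Sigma$
to the components of $X\setminus Y$, such that:
\begin{enumerate}
\item[(a)] a set of divisors $D_v$ meets if and only if the vectors $v$ generate
  a cone $\sigma\in\Sigma$, and then the intersection $D_\sigma$ is irreducible;
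\item[(b)] $\ord_{D_v}(u)=-\trop(u)(v)$ for all $v$ and all monomials $u$.
\end{enumerate}
\end{definition}

\begin{example} \label{ex-first}
Take $X_0=\Mbar_{0,S}\times\PP^2$. Subdivide $\RR^2$ by the rays through
$e_1+e_2$, $-e_1$, $-e_2$, match them with the lines $w_0=0$, $w_1=0$, $w_2=0$,
and match $v_{I|J}$ with $D_{I|J}$. Then (a) follows from (F1), and (b) is clear
for the three lines. Near a general point of $D_{I|J}$ we can write
$p_a=\varepsilon p'_a$ for $a\in I$. Here $\varepsilon$ is a local equation of
$D_{I|J}$, the $p'_a$ stay distinct, and the $p_b$ with $b\in J$ stay distinct
and non-zero. Thus
\[
  \ord_{D_{I|J}}(u)=\sum_{\{a,b\}\subset I}\nu_{ab}
  =-\tfrac12\sum_{a\in I,\,b\in J}\nu_{ab}=-\trop(u)(v_{I|J}),
\]
where the middle equality is the sum of the conditions in \eqref{eq-linear} over
$a\in I$. So $X_0$ is a model.
\end{example}

\begin{construction} \label{cons-blowup}
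Let $v,v'$ generate a two-dimensional cone of a model. Blow up $D_v\cap D_{v'}$,
subdivide $\Sigma$ stellarly at $v+v'$, and let $D_{v+v'}$ be the exceptional
divisor. The result is again a model. Indeed, in local coordinates this is the
toric blow-up, and each new stratum is a blow-up of, a copy of, or a
$\PP^1$-bundle over an old one. This gives (a). A monomial has no zeros or poles
on $Y$, so its order along $D_{v+v'}$ is the sum of its orders along $D_v$ and
$D_{v'}$. This gives (b).
\end{construction}

\begin{lemma} \label{lem-model}
Finitely many such blow-ups turn $X_0$ into a model in which no difference
$\lambda_{ic}-\lambda_{ic'}$ takes both positive and negative values on a cone.
\end{lemma}

\begin{proof}
The property is preserved by further subdivision, so we can treat one difference
$\lambda$ at a time. Call a two-dimensional cone $\langle v,v'\rangle$ \emph{bad}
if $\lambda(v)>0>\lambda(v')$, and call the positive integer
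$\lambda(v)-\lambda(v')$ its \emph{gap}. As the fan is simplicial, it is enough
to remove all bad cones.

Subdivide a bad cone $\langle v,v'\rangle$ of maximal gap. Every new
two-dimensional cone is of the form $\langle v+v',v''\rangle$, where $v,v',v''$
lie in a common old cone. If $\lambda(v+v')>0>\lambda(v'')$, then
$\langle v,v''\rangle$ was bad with a strictly larger gap. If
$\lambda(v'')>0>\lambda(v+v')$, the same holds for $\langle v'',v'\rangle$. So we
have removed one cone of maximal gap, and all new bad cones have a smaller gap.
Hence the process stops.
\end{proof}

From now on $(X,\Sigma)$ is a model as in lemma \ref{lem-model}, and
$\rho:X\to\Mbar_{0,S}$ is the projection.

\section{Computing intersection products} \label{products}

We now show that \eqref{eq-trop} is an intersection number on $X$. To a function
$\varphi$ that is linear with rational slopes on each cone of $\Sigma$ we assign
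the $\QQ$-divisor
\[
  D(\varphi)=\sum_v\varphi(v)\,D_v.
\]
Condition \ref{def-model} (b) says that $D(\trop(u))=-\divisor(u)$. In
particular, the class of $D(\varphi)$ is zero if $\varphi$ is linear.

\begin{lemma} \label{lem-degree}
For such functions $\varphi_1,\ldots,\varphi_e$, where $e=\dim X$, we have
\[
  \deg(\varphi_1\cdots\varphi_e\cdot\calM)=\int_XD(\varphi_1)\cdots D(\varphi_e).
\]
\end{lemma}

\begin{proof}
We show by induction on $p$ that a cone $\sigma\in\Sigma$ of codimension $p$ has
the weight
\[
  \omega_p(\sigma)=\int_{D_\sigma}D(\varphi_1)\cdots D(\varphi_p)
\]
in $\varphi_p\cdots\varphi_1\cdot\calM$. The case $p=e$ is the lemma. For $p=0$
the stratum $D_\sigma$ is a single point, so both sides are $1$.

Let $\tau$ be a cone of codimension $p+1$. Subtracting a linear form from
$\varphi_{p+1}$ changes neither the tropical product nor the class of
$D(\varphi_{p+1})$. So we may assume that $\varphi_{p+1}$ vanishes on $\tau$.
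Then \eqref{eq-weight} gives $\tau$ the weight
$\sum\varphi_{p+1}(v)\,\omega_p(\sigma)$, summed over the cones
$\sigma=\tau+\RR_{\geq0}v$ of codimension $p$. On the other hand, no component of
$D(\varphi_{p+1})$ contains $D_\tau$. By \ref{def-model} (a) its restriction to
$D_\tau$ is $\sum\varphi_{p+1}(v)\,D_\sigma$, summed over the same cones. Hence
the weight of $\tau$ is $\omega_{p+1}(\tau)$.
\end{proof}

By lemma \ref{lem-model}, all functions in \eqref{eq-trop} are linear on the
cones of $\Sigma$. It remains to identify their divisors.

\begin{lemma} \label{lem-classes}
Let $i\in A$, and let $B\subset\{0,1,2\}$ with $|B|\geq2$.
\begin{enumerate}
\item[(a)] The class of $D(f_i)$ is $\rho^*\psi_i$.
\item[(b)] The map $Y\to\PP^{|B|-1}$ with homogeneous coordinates
  $(u_{ic})_{c\in B}$ extends to a morphism $\ev_i^B$ on $X$, and the class of
  $D(g_B\circ\ev_i^{\trop})$ is $(\ev_i^B)^*H$.
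\end{enumerate}
\end{lemma}

\begin{proof}
(a) Average the formula for $\psi_i$ in (F1) over all pairs $\{a,b\}$. For
$i\in I$ the divisor $D_{I|J}$ gets the coefficient
$\binom{|J|}2/\binom{s-1}2=f_i(v_{I|J})$. This proves the claim on $X_0$. In each
blow-up we have $f_i(v+v')=f_i(v)+f_i(v')$, so $D(f_i)$ pulls back to $D(f_i)$.

(b) Put $\varphi=g_B\circ\ev_i^{\trop}=\max_{c\in B}\lambda_{ic}$. By lemma
\ref{lem-ev} we have
\[
  D(\varphi)+\divisor(u_{ic})=D(\varphi-\lambda_{ic})\geq0\qquad\text{for }c\in B.
\]
So the $u_{ic}$ are sections of $\mathcal O_X(D(\varphi))$, and we have to show
that they have no common zero. Given a point of $X$, let $\sigma$ be the cone
generated by those $v$ for which $D_v$ contains the point. By lemma
\ref{lem-model} there is a $c\in B$ with $\varphi=\lambda_{ic}$ on $\sigma$. Then
$D(\varphi-\lambda_{ic})$ does not contain the point.
\end{proof}

\begin{notation}
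We write $\ev_i:X\to\PP^2$ for $\ev_i^{\{0,1,2\}}$. On $Y$ this is the map given
by $\mu(x_i)$. For $j\in M$ we put $H_j=(\ev_j^{B_j})^*H$.
\end{notation}

Remark \ref{rem-origin} and the two lemmas together give
\begin{equation} \label{eq-onX}
  \Big\langle\tau_0(0)^l\tau_0(1)^m\prod_{k\in N}\tau_{r_k}(2)\Big\rangle_d^{\trop}
  =\frac1{(d!)^3}\int_X\ \prod_{j\in M}H_j\prod_{k\in N}\ev_k^*H^2\cdot\rho^*\psi_k^{r_k}.
\end{equation}

\section{Contracted tails} \label{tails}

The Psi-classes in \eqref{eq-onX} belong to stable curves. In this section we
compare them with those of stable maps. The only issue is whether the component
containing $x_k$ is contracted when we forget the map or some of the markings.

\begin{construction} \label{cons-W}
Construction \ref{cons-Y} defines a morphism $Y\to\Mbar_{0,S}(\PP^2,d)$. Let
\[
  W\subset X\times\Mbar_{0,S}(\PP^2,d)
\]
be the closure of its graph. This is an integral proper Deligne-Mumford stack
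which contains $Y$ as a dense open subset. It carries a family of $S$-marked
stable maps $\mu:C\to\PP^2$, with cotangent line bundles $\LL_k$. We keep the
names $\rho$, $\ev_i$, $\ev_i^B$ and $H_j$ for the pull-backs from $X$ to $W$.
The following statements hold on $Y$, and hence on all of $W$: the map $\rho$ is
the stabilization of the marked curve $C$, the map $\ev_i$ is given by
$\mu(x_i)$, and $\mu(y_{cq})\in\Delta$. Let
\[
  \pi:W\to\Mbar':=\Mbar_{0,L\cup N}(\PP^2,d)
\]
be the morphism that forgets all $y_{cq}$ and all $x_j$ with $j\in M$. Finally,
fix a point $P\in T$ and let $Z\subset W$ be the closed subset on which
\[
  \mu(x_k)=P\ \text{ for all }k\in N\qquad\text{and}\qquad
  \mu(x_j)\in\Delta\ \text{ for all }j\in M.
\]
\end{construction}

\begin{lemma} \label{lem-psi}
For $k\in N$ we have
\begin{enumerate}
\item[(a)] $\rho^*\LL_k\cong\LL_k$ on $W$,
\item[(b)] $\pi^*\LL_k\cong\LL_k$ on $Z$.
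\end{enumerate}
\end{lemma}

\begin{proof}
Each of $\rho$ and $\pi$ comes with a contraction $\kappa:C\to C'$ onto the
pull-back $C'$ of the universal curve of its target. The differential of $\kappa$
at $x_k$ maps $\rho^*\LL_k$, respectively $\pi^*\LL_k$, to $\LL_k$. At a given
point of $W$ this map is an isomorphism unless the fiber $R=\kappa^{-1}(x_k)$ is
a curve. In that case $R$ is a \emph{tail}, that is, a tree of rational
components that meets the rest of the curve in a single node. If $\mu$ is
constant on a tail, then each of its components has at least three special
points, so the tail contains at least two markings. It is therefore enough to
show that $\mu$ is constant on $R$ and that $x_k$ is the only marking on $R$.

(a) All markings are distinct on $C'$, so $x_k$ is the only one on $R$. The curve
$C'$ is pulled back from $\Mbar_{0,S\cup\{z\}}\to\Mbar_{0,S}$. Each factor of the
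product in \eqref{eq-map} is a cross-ratio of $z,x_k,y_{cq},y_{0q}$, so it
extends to a forgetful morphism $C'\to\Mbar_{0,4}\cong\PP^1$. This morphism has
the value $1$ along the section $z=x_k$. Hence the two products in \eqref{eq-map}
define a morphism $\theta:U\to T$ on an open neighborhood $U\subset C'$ of that
section. In terms of the action of $T$ on $\PP^2$, equation \eqref{eq-map} says
that
\[
  \mu=(\theta\cdot\ev_k)\circ\kappa
\]
on the part of $\kappa^{-1}(U)$ over $Y$. As $C$ is flat over $W$ with reduced
fibers, $\kappa^{-1}(U)$ is reduced and this part is dense in it. So the equation
holds on all of $\kappa^{-1}(U)$, and $\mu$ is constant on $R$.

(b) Here $\mu$ factors through $\kappa$ by the definition of $\pi$. At a point of
$Z$ it therefore maps all of $R$ to $P$. The markings that $\pi$ forgets map to
$\Delta$, so they do not lie on $R$. The other markings are distinct on $C'$, so
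again $x_k$ is the only one on $R$.
\end{proof}

\section{Comparing the invariants} \label{comparison}

It remains to push \eqref{eq-onX} forward along $\pi$. The next lemma accounts
for the labels and for the line conditions, of all four types at once.

\begin{lemma} \label{lem-push}
We have $\pi_*\big(\prod_{j\in M}H_j\cap[W]\big)=(d!)^3\,d^m\,[\Mbar']$.
\end{lemma}

\begin{proof}
By (F2) the stack $\Mbar'$ is irreducible of dimension $\dim W-m$. So the left
hand side is a multiple of $[\Mbar']$, and the factor is the degree of
$\prod_{j}H_j$ on a general fiber of $\pi$.

A general point of $\Mbar'$ is a map $\mu:\PP^1\to\PP^2$ without automorphisms
for which the three forms $w_c\circ\mu$ have $3d$ distinct zeros, none of them
marked. A point of $Y$ above it consists of an ordering of the zeros of each form
and a choice of the points $x_j$ for $j\in M$. So the fiber in $Y$ consists of
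$(d!)^3$ copies of a dense open subset of $(\PP^1)^m$. The rest of the fiber in
$W$ has dimension less than $m$, since $\dim(W\setminus Y)<\dim W$.

On each copy, $\ev_j^{B_j}$ is the $j$-th projection followed by the map
$\PP^1\to\PP^{|B_j|-1}$ with coordinates $(w_c\circ\mu)_{c\in B_j}$. Thus these
maps extend to $(\PP^1)^m$ as well as to the closure of the copy in $W$. By the
projection formula, applied to a compactification dominating both, we may compute
the degree on $(\PP^1)^m$. The forms $w_c\circ\mu$ with $c\in B_j$ have degree
$d$ and no common zero. So there $H_j$ is the pull-back of $d$ points of the
$j$-th factor, and each copy contributes $d^m$.
\end{proof}

\begin{theorem}[Markwig and Rau] \label{thm-main}
Let $d\geq1$, and let $l,m,n$ and $r_k$ for $k\in N$ be non-negative integers
satisfying \eqref{eq-dimension}. Then, for every choice of the tropical lines and
points,
\[
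  \Big\langle\tau_0(0)^l\tau_0(1)^m\prod_{k\in N}\tau_{r_k}(2)\Big\rangle_d^{\trop}
  =\Big\langle\tau_0(0)^l\tau_0(1)^m\prod_{k\in N}\tau_{r_k}(2)\Big\rangle_d^{\alg}.
\]
\end{theorem}

\begin{proof}
Since $W\to X$ is birational, we can compute the integral in \eqref{eq-onX} on
$W$. Consider the class
\[
  \gamma=\prod_{j\in M}H_j\prod_{k\in N}\ev_k^*H^2\cap[W].
\]
Represent $\ev_k^*H^2$ by the pull-backs of two lines that meet in $P$. Represent
$H_j$ by the pull-back of a coordinate hyperplane of $\PP^{|B_j|-1}$. The latter
divisor is contained in $\ev_j^{-1}(\Delta)$, because on $\ev_j^{-1}(T)$ all
coordinates of $\ev_j^{B_j}$ are non-zero. A product of Cartier divisors is
represented by a cycle on the intersection of their supports, whether or not they
meet properly (\cite[section 2.3]{Fu98}). Hence $\gamma$ is represented by a
cycle on $Z$.

By lemma \ref{lem-psi} the line bundles $\rho^*\LL_k$ and $\pi^*\LL_k$ are
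isomorphic on $Z$. So we may replace $\rho^*\psi_k$ by $\pi^*\psi_k$ in
\eqref{eq-onX}. The maps $\ev_k$ with $k\in N$ factor through $\pi$ as well.
Therefore the tropical invariant is equal to
\[
  \frac1{(d!)^3}\int_W\ \prod_{j\in M}H_j\cdot
     \pi^*\Big(\prod_{k\in N}\ev_k^*H^2\cdot\psi_k^{r_k}\Big)
  =d^m\,\Big\langle\tau_0(0)^l\prod_{k\in N}\tau_{r_k}(2)\Big\rangle_d^{\alg},
\]
where we used the projection formula and lemma \ref{lem-push}. Applying (F3) $m$
times finishes the proof.
\end{proof}

\begin{example}
Let $l=m=0$ and $n=1$. Then all classes in \eqref{eq-onX} are pulled back from
$X_0=\Mbar_{0,3d+1}\times\PP^2$, and $\ev_1$ is the second projection. As
$\psi_1^{3d-2}$ has degree $1$ on $\Mbar_{0,3d+1}$, both invariants
$\langle\tau_{3d-2}(2)\rangle_d$ are equal to $1/(d!)^3$. In the recursive proof
these numbers are initial values, computed separately on the two sides.
\end{example}

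\begin{remark}
The comparison of the Psi-classes uses the point condition at $k$ only in lemma
\ref{lem-psi} (b), where $\mu(x_k)$ has to stay away from $\Delta$. A line
condition cannot ensure this, because every line meets $\Delta$. The restriction
is needed. For $d=1$ and a single marking, $\rho^*\psi_1^2$ vanishes since
$\Mbar_{0,4}$ is a curve, whereas $\langle\tau_2(1)\rangle_1^{\alg}=-3$ (see the
introduction of \cite{MaRu20}).
\end{remark}

\end{document}
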